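\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{On the complete monotonicity in the degree of the zeros of classical orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$th zero of a classical orthogonal polynomial is studied as a function of the degree $n$, with $k$ fixed. For the zeros $\theta_{n,k}$ of $P_{n}^{(\alpha,\beta)}(\cos\theta)$ an analogue of Watson's formula is derived, which gives $d\theta_{n,k}/dn$ as a double integral of elementary functions. It is shown that $\theta_{n,k}$, and even $(2n+\alpha+\beta+1)\theta_{n,k}$, is completely monotonic in $n$ when $|\alpha|,|\beta|\geq\frac12$, and that it never is when $|\beta|<\frac12$. For the ultraspherical polynomials $C_{n}^{(\lambda)}$ the property therefore fails precisely when $0<\lambda<1$, a range which includes the Legendre case. For all Laguerre polynomials, and for the Hermite polynomials of either parity, complete monotonicity is established by means of a Stieltjes representation.
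\end{abstract}

\section{Introduction}

A sequence $\{x_{n}\}$ is completely monotonic if $(-1)^{r}\Delta^{r}x_{n}\geq0$ for all $n$ and all $r\geq0$, and a function is so called if its derivatives alternate in the same way. The study of such properties for zeros of special functions began with Lorch and Szego [11], who considered differences with respect to the rank of the zero. A zero of an orthogonal polynomial has a second index, the degree. By interlacing, the $k$th zero from an end of the interval moves monotonically towards that end as the degree increases. Our aim is to decide whether the higher differences in the degree are also of regular sign.

For Jacobi polynomials the known results concern first differences. Conjectures of Gautschi and Leopardi [8], and later ones of Gautschi, predicted the monotonicity in $n$ of suitably scaled zeros. Castillo and Rafaeli [2] have recently found the exact parameter regions in which all the sequences $(2n+\alpha+\beta+1)\theta_{n,k}$ increase, or all decrease. Results for derivatives of every order are available in two neighboring situations. Elbert and Muldoon [5] proved that the zeros of the Hermite function, counted from the largest, have completely monotonic derivatives with respect to the degree. Castillo [1] proved that certain scaled ultraspherical zeros of fixed degree are complete Bernstein functions of the parameter. The first of these results rests on an analogue of Watson's formula for the order derivative of a Bessel zero [15, \S15.6]. For related formulas of Nicholson type see [4] and [12], and for bounds on Laguerre zeros see [6].

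We obtain a formula of Watson's type for all Jacobi polynomials (\S2), and a series for the same derivative whose coefficients are completely monotonic (\S3). In \S4 the question is answered for every ultraspherical polynomial, and for every Jacobi polynomial with $|\alpha|\geq\frac12$ or $|\beta|\leq\frac12$; the answer does not depend on $k$. The range $|\alpha|<\frac12<|\beta|$ is not classified here. The Laguerre and Hermite cases are settled in \S5.

\section{Integral representations for degree derivatives of Jacobi zeros}

Throughout $\alpha,\beta>-1$, and we write
\[
\rho=\tfrac12(\alpha+\beta+1),\quad N=n+\rho,\quad A=\alpha^{2}-\tfrac14,\quad B=\beta^{2}-\tfrac14 .
\]
The degree $n$ need not be an integer. With $\sigma=\sin\frac12\theta$ and $\chi=\cos\frac12\theta$, the function
\begin{equation}
u(\theta)=\sigma^{\alpha+1/2}\chi^{\beta+1/2}F\left(\rho-N,\rho+N;\alpha+1;\sigma^{2}\right) \label{u}
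\end{equation}
satisfies [14, \S4.24]
\begin{equation}
u''+\left(N^{2}-q\right)u=0,\qquad q(\theta)=\frac{A}{4\sigma^{2}}+\frac{B}{4\chi^{2}}. \label{ode}
\end{equation}
If $n$ is a positive integer, its zeros in $(0,\pi)$ are the zeros $\theta_{n,1}<\cdots<\theta_{n,n}$ of $P_{n}^{(\alpha,\beta)}(\cos\theta)$. We begin by interpolating these. As usual $j_{\alpha,k}$ is the $k$th positive zero of $J_{\alpha}$.

\begin{lemma}\label{L1}
For each $k\geq1$ there is a number $N_{k}$, with $|\rho|\leq N_{k}<k+\rho$, such that the $k$th zero $\theta_{k}(N)$ of $u$ in $(0,\pi)$ exists and is real analytic for $N>N_{k}$, and tends to $\pi$ as $N\rightarrow N_{k}^{+}$. It satisfies
\begin{equation}
\frac{d\theta_{k}}{dN}=-\frac{2N}{u'(\theta_{k})^{2}}\int_{0}^{\theta_{k}}u^{2}(\phi)\,d\phi<0. \label{der}
\end{equation}
Moreover $N\theta_{k}(N)$ extends holomorphically to a neighborhood of $N=\infty$, and its value at that point is $j_{\alpha,k}$.
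\end{lemma}

\begin{proof}
Let $\dot{u}=\partial u/\partial N$. Differentiation of (\ref{ode}) gives $(u'\dot{u}-u\dot{u}')'=2Nu^{2}$, and $u'\dot{u}-u\dot{u}'=O(\theta^{2\alpha+2})$ at the origin. Zeros in $(0,\pi)$ are simple, so each is locally analytic in $N$, with derivative $-\dot{u}/u'$. This yields (\ref{der}) for any zero when $N>0$.

When $N=k+\rho$ there are exactly $k$ zeros, and we follow the largest. For bounded $N$ no zero approaches $0$, since the hypergeometric function in (\ref{u}) equals $1$ there. Hence our zero keeps its rank, and continues to all larger $N$. As $N$ decreases it increases, and it can be continued until it tends to $\pi$. This must happen at or before $N=|\rho|$, where the hypergeometric function is identically $1$.

Finally put $N=1/\varepsilon$ and $\theta=\varepsilon\xi$. The hypergeometric series becomes
\[
\sum_{p=0}^{\infty}\frac{1}{p!\,(\alpha+1)_{p}}\left(\frac{\sin\frac12\varepsilon\xi}{\varepsilon}\right)^{2p}\prod_{l=0}^{p-1}\left\{(\rho+l)^{2}\varepsilon^{2}-1\right\}.
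\]
By the ratio test it converges uniformly for bounded complex $\xi$ and small complex $\varepsilon$. At $\varepsilon=0$ its sum is $\Gamma(\alpha+1)(2/\xi)^{\alpha}J_{\alpha}(\xi)$, which has simple zeros. The last assertion follows from Hurwitz's theorem and the implicit function theorem.
\end{proof}

\medskip
The integrand in (\ref{der}) oscillates. To remove it we use the operator
\begin{equation}
\mathcal{L}f=\tfrac14f'''+\left(N^{2}-q\right)f'-\tfrac12q'f, \label{L}
\end{equation}
which annihilates the product of any two solutions of (\ref{ode}). Its use in questions of higher monotonicity goes back to Hartman [9].

\begin{lemma}\label{L2}
Let $f$ be smooth and odd on $(-c,c)$, where $0<c\leq\pi$, and suppose that $\mathcal{L}f=N$ on $(0,c)$ for some $N>N_{k}$. If $\theta_{k}(N)<c$, then $d\theta_{k}/dN=-f(\theta_{k})$ at this value of $N$.
\end{lemma}

\begin{proof}
Put
\[
\Psi=fu'^{2}-f'uu'+\left\{\tfrac12f''+\left(N^{2}-q\right)f\right\}u^{2}.
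\]
From (\ref{ode}) we find $\Psi'=2u^{2}\mathcal{L}f=2Nu^{2}$. At the origin the terms of order $\theta^{2\alpha}$ in $\Psi$ cancel, because $(\alpha+\frac12)(\alpha-\frac12)=A$. Thus $\Psi=O(\theta^{2\alpha+2})$, and so $f(\theta_{k})u'(\theta_{k})^{2}=2N\int_{0}^{\theta_{k}}u^{2}d\phi$. Now use (\ref{der}).
\end{proof}

\medskip
We shall construct solutions as Laplace transforms in $N$. The equation which then replaces (\ref{L}) is
\begin{equation}
G_{ss\theta}+\tfrac14G_{\theta\theta\theta}-qG_{\theta}-\tfrac12q'G=0. \label{pde}
\end{equation}

\begin{proposition}\label{P1}
Let $n\geq1$ and $N>N_{k}$, and write $\theta=\theta_{k}(N)$. Then
\begin{equation}
\frac{d\theta}{dn}=-\int_{0}^{\infty}e^{-Ns}\int_{0}^{\theta}\frac{\cosh(2\alpha\tau_{1})\cosh(2\beta\tau_{2})}{\cosh\tau_{1}\cosh\tau_{2}}\,d\phi\,ds, \label{watson}
\end{equation}
where
\[
\sinh\tau_{1}=\frac{\sin\frac12\phi}{\sin\frac12\theta}\sinh\tfrac14s,\qquad\sinh\tau_{2}=\frac{\cos\frac12\phi}{\cos\frac12\theta}\sinh\tfrac14s.
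\]
\end{proposition}

\begin{proof}
Let $G(s,\theta)$ be the inner integral. We show that it satisfies (\ref{pde}), and by analyticity it is enough to do so for small $s$. From [13, \S15.4(i)]
\[
\frac{\cosh(2\alpha\tau)}{\cosh\tau}=\Phi_{\alpha}\left(\sinh^{2}\tau\right),\qquad\Phi_{\alpha}(y)=F\left(\tfrac12+\alpha,\tfrac12-\alpha;\tfrac12;-y\right).
\]
Writing $\Phi_{\alpha}(y)=\sum a_{p}y^{p}$ and $\Phi_{\beta}(y)=\sum b_{l}y^{l}$, we have
\begin{equation}
(p+1)\left(p+\tfrac12\right)a_{p+1}=\{A-p(p+1)\}a_{p}, \label{rec}
\end{equation}
and similarly for $b_{l}$ with $B$ in place of $A$. With $S=\sinh^{2}\frac14s$ and $r=p+l$,
\[
G=\sum_{p,l\geq0}a_{p}b_{l}S^{r}g_{p,l},\qquad g_{p,l}=\sigma^{-2p}\chi^{-2l}\int_{0}^{\theta}\sin^{2p}\tfrac12\phi\,\cos^{2l}\tfrac12\phi\,d\phi.
\]
Now $v=\sigma^{-p}\chi^{-l}$ solves
\[
4v''=\left\{p(p+1)\sigma^{-2}+l(l+1)\chi^{-2}-r^{2}\right\}v,
\]
and $g=g_{p,l}=v\cdot v\int v^{-2}$ is a product of two solutions of this equation. Therefore
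\[
g'''-4qg'-2q'g=\{p(p+1)-A\}D_{1}g+\{l(l+1)-B\}D_{2}g-r^{2}g',
\]
where $D_{1}g=\sigma^{-1}(g/\sigma)'$ and $D_{2}g=\chi^{-1}(g/\chi)'$. Also $4(S^{r})_{ss}=r^{2}S^{r}+r(r-\frac12)S^{r-1}$. On using (\ref{rec}), we see that four times the left side of (\ref{pde}) equals
\begin{equation}
\sum_{p+l\geq1}a_{p}b_{l}S^{r-1}\left\{r\left(r-\tfrac12\right)g_{p,l}'-p\left(p-\tfrac12\right)D_{1}g_{p-1,l}-l\left(l-\tfrac12\right)D_{2}g_{p,l-1}\right\}, \label{sum}
\end{equation}
terms with a negative index being omitted. The usual reduction formulas give
\[
\left(p-\tfrac12\right)g_{p-1,l}=r\sigma^{2}g+\sigma\chi,\qquad\left(l-\tfrac12\right)g_{p,l-1}=r\chi^{2}g-\sigma\chi,
\]
for $p\geq1$ and $l\geq1$ respectively. Hence the two subtracted terms in (\ref{sum}) add up to
\[
r^{2}g'+\tfrac12r\left(p\chi/\sigma-l\sigma/\chi\right)g-\tfrac12r.
\]
Since $(p\chi/\sigma-l\sigma/\chi)g=1-g'$, this is $r(r-\frac12)g'$. Thus (\ref{sum}) vanishes.

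Next let $\gamma_{\alpha}=\max\{|\alpha|-\frac12,0\}$. For each $m$ we have $(y\,d/dy)^{m}\Phi_{\alpha}(y)=O((1+y)^{\gamma_{\alpha}})$ on $y\geq0$. After the substitution $\phi=t\theta$, it follows that $G$ is smooth and odd for $|\theta|<\pi$, and that it and its derivatives are $O(e^{(\gamma_{\alpha}+\gamma_{\beta})s/2})$, locally uniformly in $\theta$. As $2N\geq\alpha+\beta+3>\gamma_{\alpha}+\gamma_{\beta}$, we may take the Laplace transform $f$ of $G$. Since $G(0,\theta)=\theta$ and $G_{s}(0,\theta)=0$, equation (\ref{pde}) becomes $\mathcal{L}f=N$, and Lemma \ref{L2} applies.
\end{proof}

\section{A series expansion with completely monotonic coefficients}

For fixed $\theta$ the integral in (\ref{watson}) is completely monotonic in $N$. This does not suffice, because $\theta$ itself varies with $N$, and we also need the signs of the Maclaurin coefficients in $\theta$. These are not apparent from (\ref{watson}), and we obtain them from a second construction.

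In this section $|\alpha|\geq\frac12$ and $|\beta|\geq\frac12$, so that $A,B\geq0$. By differentiating $\int_{0}^{\infty}\sinh(\theta t)/\sinh(\pi t)\,dt=\frac12\tan\frac12\theta$ we get
\begin{equation}
q(\theta)=\int_{-\infty}^{\infty}e^{\theta t}m(t)\,dt,\qquad m(t)=\frac{t\left(B+Ae^{-\pi t}\right)}{2\sinh\pi t}\geq0, \label{m}
\end{equation}
for $0<\operatorname{Re}\theta<\pi$. We first show that $\mathcal{L}h=0$ has a solution with the same kind of positivity. The tool is the Riemann function in the complex domain, for which see [10]. Let $C\geq0$ be such that $|q|\leq C^{2}$ in the strip $\frac18\pi\leq\operatorname{Re}\theta\leq\frac78\pi$.

\begin{lemma}\label{L3}
There is a function $w(s,t)\geq0$ such that, for $N>C$,
\begin{equation}
h(\theta)=\frac1N+\int_{-\infty}^{\infty}e^{\theta t}W(N,t)\,dt,\qquad W(N,t)=\int_{0}^{\infty}e^{-Ns}w(s,t)\,ds, \label{h}
\end{equation}
is finite on $[\frac14\pi,\frac34\pi]$ and satisfies $\mathcal{L}h=0$ in the interior of this interval.
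\end{lemma}

\begin{proof}
Let $T_{r}$ be the simplex $0<\mu_{1}<\cdots<\mu_{r}<1$, and define
\begin{equation}
R(a,b;x)=1+\sum_{r=1}^{\infty}(ab)^{r}\int_{T_{r}}\int_{T_{r}}\prod_{l=1}^{r}q\left(x+ia\mu_{l}-ib\nu_{l}\right)d\mu\,d\nu. \label{R}
\end{equation}
The $r$th term is at most $(|ab|\sup|q|)^{r}/r!^{2}$ in modulus, the supremum being over the arguments that occur. So $R$ is holomorphic where
\[
|\operatorname{Im}a|+|\operatorname{Im}b|<\min\{\operatorname{Re}x,\pi-\operatorname{Re}x\}.
\]
Put $y=x+i(a-b)$ and $s=a+b$. The series is the Picard expansion for the equation $R_{ab}=q(y)R$, with $R=1$ when $ab=0$. The substitution $\mu_{l}\rightarrow1-\mu_{r+1-l}$, $\nu_{l}\rightarrow1-\nu_{r+1-l}$ shows that $R(a,b;x)=R(b,a;y)$. Thus, as a function of $(x,y,s)$, $R$ is symmetric in $x$ and $y$. In these variables $\partial_{a}\partial_{b}=\partial_{s}^{2}+\partial_{y}^{2}$, and consequently
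\[
R_{yy}=q(y)R-R_{ss},\qquad R_{xx}=q(x)R-R_{ss},
\]
near the points with $x=y\in(0,\pi)$ and $s$ real. Insert these equations in
\[
(\partial_{x}+\partial_{y})^{3}R=(\partial_{x}+3\partial_{y})R_{xx}+(\partial_{y}+3\partial_{x})R_{yy},
\]
and set $x=y=\theta$. The result is that $K(s,\theta)=R(\frac12s,\frac12s;\theta)$ satisfies (\ref{pde}).

We have $K(0,\theta)=1$ and $K_{s}(0,\theta)=0$. Further, $|K|\leq e^{C|s|}$ when $s$ is within $\frac1{16}\pi$ of the real axis and $\theta$ is within $\frac1{16}\pi$ of $[\frac14\pi,\frac34\pi]$. Cauchy's estimates give bounds of the same order for the derivatives. Hence for $N>C$ the transform $h=\int_{0}^{\infty}e^{-Ns}K\,ds$ converges and satisfies $\mathcal{L}h=0$.

It remains to substitute (\ref{m}) in (\ref{R}). When $a=b$ is real, the integrals with respect to $\mu$ and $\nu$ are complex conjugates of each other. Therefore
\[
K(s,\theta)=1+\sum_{r=1}^{\infty}\left(\frac s2\right)^{2r}\int_{\mathbb{R}^{r}}\left|\int_{T_{r}}e^{\frac12is(t_{1}\mu_{1}+\cdots+t_{r}\mu_{r})}d\mu\right|^{2}\prod_{l=1}^{r}e^{\theta t_{l}}m(t_{l})\,dt_{l}.
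\]
Every term is nonnegative. On taking $t=t_{1}+\cdots+t_{r}$ as one of the variables of integration we obtain $K=1+\int e^{\theta t}w(s,t)\,dt$ with $w\geq0$, and (\ref{h}) follows from Tonelli's theorem.
\end{proof}

\medskip
To pass from $h$ to the function required in Lemma \ref{L2}, we split it into a part that is odd about $0$ and a part that is odd about $\pi$.

\begin{proposition}\label{P2}
Let $|\alpha|,|\beta|\geq\frac12$. If $N>\max\{C,N_{k}\}$ and $\theta_{k}(N)<\frac34\pi$, then
\begin{equation}
-\frac{d\theta_{k}}{dN}=\frac{\theta_{k}}{N}+\sum_{p=0}^{\infty}c_{p}(N)\,\theta_{k}^{2p+1}, \label{series}
\end{equation}
where
\begin{equation}
c_{p}(N)=\frac{\pi}{(2p+1)!}\int_{0}^{\infty}e^{-Ns}\int_{-\infty}^{\infty}\frac{t^{2p+1}e^{\pi t}}{\sinh\pi t}\,w(s,t)\,dt\,ds. \label{cp}
\end{equation}
For $N>C$ each $c_{p}$ is completely monotonic, and the power series has radius of convergence at least $\frac34\pi$.
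\end{proposition}

\begin{proof}
Define
\begin{align*}
f(\theta)&=\frac{\theta}{N}+\pi\int_{-\infty}^{\infty}\frac{\sinh\theta t}{\sinh\pi t}\,e^{\pi t}\,W(N,t)\,dt,\\
\tilde{f}(\theta)&=\frac{\theta-\pi}{N}+\pi\int_{-\infty}^{\infty}\frac{\sinh(\theta-\pi)t}{\sinh\pi t}\,W(N,t)\,dt.
\end{align*}
By Lemma \ref{L3}, both $e^{\pi t/4}W$ and $e^{3\pi t/4}W$ are integrable. Hence $f$ is holomorphic and odd in the strip $|\operatorname{Re}\theta|<\frac34\pi$, and $\tilde{f}$ is holomorphic and odd about $\pi$ in the strip $|\operatorname{Re}\theta-\pi|<\frac34\pi$. In closed substrips both are $O(1+|\theta|)$, and their derivatives are bounded. The identity
\[
e^{\pi t}\sinh\theta t-\sinh(\theta-\pi)t=e^{\theta t}\sinh\pi t
\]
shows that $f-\tilde{f}=\pi h$, and so $\mathcal{L}f=\mathcal{L}\tilde{f}$ where the strips overlap.

Now $q$ is even, and $q-A\theta^{-2}$ is holomorphic at $0$. Since $f$ is odd, the double poles of $qf'$ and $\frac12q'f$ cancel. Thus $\mathcal{L}f$ is holomorphic and even in the first strip. In the same way $\mathcal{L}\tilde{f}$ is holomorphic and even about $\pi$ in the second. Together they extend to an entire function of period $2\pi$. This function is bounded, because $q$ and $q'$ decay exponentially as $\operatorname{Im}\theta\rightarrow\pm\infty$, and it is therefore constant.

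To find the constant let $\theta\rightarrow i\infty$ along the imaginary axis. The Riemann--Lebesgue lemma gives $f'\rightarrow1/N$ and $f'''\rightarrow0$, whence $\mathcal{L}f=N$. We now apply Lemma \ref{L2} and expand $f$ in its Maclaurin series. The integrand in (\ref{cp}) is nonnegative, so $c_{p}$ is completely monotonic.
\end{proof}

\section{Complete monotonicity of $\theta_{n,k}$ and $N\theta_{n,k}$}

Proposition \ref{P2} applies only to large $N$. The following standard fact removes this restriction, and it is also the basis of our negative result.

\begin{lemma}\label{L4}
If $\varphi$ is real analytic on $(a,\infty)$ and completely monotonic on $(b,\infty)$ for some $b>a$, then it is completely monotonic on $(a,\infty)$.
\end{lemma}

\begin{proof}
By Bernstein's theorem [16, Chap. IV], $\varphi$ is the Laplace transform of a positive measure for large values of its argument. A finite abscissa of convergence of such a transform is a singular point of it [16, Chap. II, \S5]. Hence the abscissa does not exceed $a$.
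\end{proof}

\begin{theorem}\label{T1}
Let $|\alpha|\geq\frac12$, $|\beta|\geq\frac12$ and $k\geq1$. Then $N\theta_{k}(N)-j_{\alpha,k}$ and $\theta_{k}(N)$ are completely monotonic on $(N_{k},\infty)$. In particular, the sequences
\[
\left\{(n+\rho)\theta_{n,k}-j_{\alpha,k}\right\}_{n\geq k}\quad\text{and}\quad\left\{\theta_{n,k}\right\}_{n\geq k}
\]
are completely monotonic.
\end{theorem}

\begin{proof}
Let $\xi=N\theta_{k}(N)$. By Lemma \ref{L1}, $\theta_{k}\rightarrow0$ as $N\rightarrow\infty$. So for all large $N$ we have from (\ref{series})
\begin{equation}
-\frac{d\xi}{dN}=\sum_{p=0}^{\infty}\frac{c_{p}(N)}{N^{2p}}\,\xi^{2p+1}. \label{xi}
\end{equation}
Since $|c_{p}(N)|\leq c_{p}(\operatorname{Re}N)$, the series converges uniformly in a complex neighborhood of each such $N$, and may be differentiated term by term.

We argue by induction, as is done for Hermite functions in [5]. Certainly $\xi>0$. Suppose that $(-1)^{l}\xi^{(l)}\geq0$ for $0\leq l\leq r$ on the half-line where (\ref{xi}) holds. The factors $c_{p}(N)N^{-2p}$ are completely monotonic. By Leibniz's rule, the $r$th derivative of each term of (\ref{xi}), multiplied by $(-1)^{r}$, is then nonnegative. Thus $(-1)^{r+1}\xi^{(r+1)}\geq0$ on the same half-line.

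By Lemmas \ref{L1} and \ref{L4}, $\xi$ is completely monotonic on $(N_{k},\infty)$. It remains so when its limit $j_{\alpha,k}$ is subtracted, or when it is multiplied by $1/N$. The statement for sequences follows since $N_{k}<k+\rho$.
\end{proof}

\begin{theorem}\label{T2}
Let $|\beta|<\frac12$, $\alpha>-1$ and $k\geq1$. Then for any integers $n_{0}\geq k$ and $d\geq1$ the sequence $\{\theta_{n_{0}+dl,k}\}_{l\geq0}$ is not completely monotonic.
\end{theorem}

\textbf{Remark}. By Lemma \ref{L1}, $\theta_{k}(N)$ has a convergent expansion in powers of $1/N$ with leading term $j_{\alpha,k}/N$. Hence a difference of any fixed order has the regular sign for all large $n$. The theorem says that for every $n_{0}$ a wrong sign nevertheless occurs, at some order and some $n\geq n_{0}$.

\medskip
\begin{proof}
Suppose the sequence is completely monotonic. By Hausdorff's theorem [16, Chap. III] it is the moment sequence of a finite positive measure $\omega$ on $[0,1]$. The function
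\[
\varphi(N)=\int_{(0,1]}t^{(N-n_{0}-\rho)/d}\,d\omega(t)
\]
is bounded and holomorphic for $\operatorname{Re}N>n_{0}+\rho$, and it agrees with $\theta_{k}$ at $N=n_{0}+\rho+dl$ for $l\geq1$. By Lemma \ref{L1}, $\theta_{k}$ is also bounded and holomorphic in a right half-plane. Carlson's theorem shows that the two functions coincide. Thus $\theta_{k}$ is completely monotonic for large $N$, and by Lemma \ref{L4} on all of $(N_{k},\infty)$. In particular $-d\theta_{k}/dN$ is positive and nonincreasing there. We obtain a contradiction by proving that
\begin{equation}
d\theta_{k}/dN\rightarrow0\quad\left(N\rightarrow N_{k}^{+}\right). \label{flat}
\end{equation}

Let $N_{k}\leq N\leq N_{k}+1$, and let $v$ be the solution of (\ref{ode}) with $v=u'$ and $v'=-u$ at $\theta=\frac12\pi$. The Wronskian
\[
u'v-uv'=u'\left(\tfrac12\pi\right)^{2}+u\left(\tfrac12\pi\right)^{2}
\]
is bounded below by a positive constant. The exponents of (\ref{ode}) at $\pi$ are $\frac12\pm\beta$, and both are positive. Expressing $u$ and $v$ in a Frobenius basis at $\pi$, we see that they are
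\[
O\left\{(\pi-\theta)^{1/2-|\beta|}\left|\ln(\pi-\theta)\right|\right\}\quad\left(\theta\rightarrow\pi^{-}\right),
\]
uniformly in $N$. It follows that $\int_{0}^{\pi}u^{2}d\theta$ is bounded, and that $v(\theta_{k})\rightarrow0$ as $N\rightarrow N_{k}^{+}$. Since $u'(\theta_{k})v(\theta_{k})$ equals the Wronskian, $|u'(\theta_{k})|\rightarrow\infty$. Now (\ref{der}) gives (\ref{flat}).
\end{proof}

\medskip
Taking $\alpha=\beta=\lambda-\frac12$ in the two theorems, we obtain the following. The value $\lambda=0$ refers to the Chebyshev polynomials of the first kind.

\begin{corollary}
Let $\lambda>-\frac12$ and $k\geq1$. The $k$th zeros in $(0,\pi)$ of $C_{n}^{(\lambda)}(\cos\theta)$, $n=k,k+1,\ldots$, form a completely monotonic sequence if and only if $\lambda\leq0$ or $\lambda\geq1$. For the Legendre polynomials there is no $k$ for which they do so.
\end{corollary}

The condition on $\alpha$ in Theorem \ref{T1} cannot be dropped. By the quadratic transformations [14, Theorem 4.1], the zeros $\theta_{n,k}$ for $\beta=-\frac12$ and $\beta=\frac12$ are twice the $k$th zeros of $P_{2n}^{(\alpha,\alpha)}(\cos\theta)$ and $P_{2n+1}^{(\alpha,\alpha)}(\cos\theta)$, respectively. Theorem \ref{T2} with $d=2$ then shows that complete monotonicity fails when $|\alpha|<\frac12=|\beta|$. For given $\alpha$ and $k$ it also fails for $\beta$ sufficiently close to $\pm\frac12$, by continuity of the offending difference.

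\section{Stieltjes representations for Laguerre and Hermite zeros}

For Laguerre polynomials no restriction on the parameter is needed, and more is true. Let
\[
\kappa=n+\tfrac12(\alpha+1),\qquad\kappa_{k}=k+\tfrac12(\alpha-1).
\]
For real $n>k-1$, that is for $\kappa>\kappa_{k}$, Kummer's function $M(-n,\alpha+1,x)$ has at least $k$ positive zeros [13, \S13.9(i)]. We denote the $k$th smallest by $x_{n,k}$. For integer $n$ it is the $k$th zero of $L_{n}^{(\alpha)}$. The next result is a counterpart, for the degree, of the half-plane property in the parameter found for ultraspherical zeros in [1].

\begin{theorem}\label{T3}
For $\alpha>-1$ and $k\geq1$ there is a positive measure $\omega$ on $[0,\kappa_{k}^{2}]$, of total mass
\[
\Omega=\tfrac{1}{192}\,j_{\alpha,k}^{2}\left(j_{\alpha,k}^{2}+2\alpha^{2}-2\right),
\]
such that
\begin{equation}
\kappa x_{n,k}=\tfrac14j_{\alpha,k}^{2}+\int\frac{d\omega(t)}{\kappa^{2}-t}\quad(n>k-1). \label{st}
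\end{equation}
Consequently $\kappa x_{n,k}$ and $x_{n,k}$ are completely monotonic functions of $n$ on $(k-1,\infty)$.
\end{theorem}

\begin{proof}
Put $y=\kappa x$ and $\varepsilon=\kappa^{-2}$. Then $v=e^{-x/2}M(-n,\alpha+1,x)$ is the power series solution of
\begin{equation}
y\frac{d^{2}v}{dy^{2}}+(\alpha+1)\frac{dv}{dy}+\left(1-\tfrac14\varepsilon y\right)v=0,\qquad v(0)=1, \label{v}
\end{equation}
and it is entire in $(y,\varepsilon)$. All its zeros are simple. On the real axes of $y$ and of $x$, respectively, the equation can be written
\begin{equation}
\left(|y|^{\alpha+1}v_{y}\right)_{y}=|y|^{\alpha+1}\left(\frac{\varepsilon}{4}-\frac1y\right)v,\qquad\left(|x|^{\alpha+1}v_{x}\right)_{x}=|x|^{\alpha+1}\left(\frac14-\frac{\kappa}{x}\right)v. \label{sa}
\end{equation}
For real $\varepsilon$ let $Y(\varepsilon)$ be the $k$th positive zero in the variable $y$. At $\varepsilon=0$ the solution is a multiple of $y^{-\alpha/2}J_{\alpha}(2\sqrt{y})$, so $Y(0)=\frac14j_{\alpha,k}^{2}$. As in Lemma \ref{L1},
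\begin{equation}
Y'(\varepsilon)=\frac{1}{4Y^{\alpha+1}v_{y}(Y)^{2}}\int_{0}^{Y}y^{\alpha+1}v^{2}\,dy>0. \label{Y}
\end{equation}
The zero cannot reach the origin, so it persists for all negative $\varepsilon$. Thus $Y$ is positive and real analytic on $(-\infty,\kappa_{k}^{-2})$.

Now let $\operatorname{Im}\varepsilon>0$, so that $\kappa=\varepsilon^{-1/2}$ is not real. Then at a zero of $v$ neither $y$ nor $x$ is real. Otherwise we could multiply the corresponding equation in (\ref{sa}) by $\bar{v}$, integrate from the origin to the zero, and take imaginary parts, to find $\operatorname{Im}\varepsilon=0$ or $\operatorname{Im}\kappa=0$.

We claim that $Y$ can be continued along any path $\varepsilon(t)$, $0\leq t\leq1$, in the upper half-plane that starts near $0$. Suppose that it has been continued for $t<1$, and let $x(t)=Y/\kappa$. This point stays on one side of the real axis. From the expansion of $M$ for large argument [13, Eq. (13.7.2)], a large zero satisfies
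\[
\exp(x-2\kappa\ln x)=-e^{\mp n\pi i}\frac{\Gamma(-n)}{\Gamma(n+\alpha+1)}\left\{1+O\left(\frac1x\right)\right\}\quad(\pm\operatorname{Im}x>0),
\]
uniformly along the path. The quotient of gamma functions is finite and nonzero at $t=1$, since $n$ is not real. We can therefore choose $t_{0}<1$ and $X>|x(t_{0})|$ so that, whenever $t\geq t_{0}$ and $|x(t)|\geq X$, the left side lies in a fixed closed disc not containing $0$. On any interval of such $t$, the oscillation of $x-2\kappa\ln x$ is then bounded by a fixed constant. Each maximal interval of this kind begins with $|x|=X$, and so $x(t)$ is bounded. A limit point of $Y$ as $t\rightarrow1$ is a simple zero of $v$, and the implicit function theorem continues $Y$ to $t=1$. This proves the claim.

By the monodromy theorem $Y$ is holomorphic in the upper half-plane. It takes no real value there, and $Y'(0)>0$, so that $\operatorname{Im}Y>0$. By reflection, $Y(1/z)$ is holomorphic off the segment $[0,\kappa_{k}^{2}]$, including at $z=\infty$, and it maps the upper half-plane into the lower. The representation theorem for Pick functions [3, Chap. II] now gives (\ref{st}), with total mass $Y'(0)$. From (\ref{Y}) and Schafheitlin's reduction formula [15, \S5.14],
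\[
Y'(0)=\frac{1}{32J_{\alpha}'(j_{\alpha,k})^{2}}\int_{0}^{j_{\alpha,k}}z^{3}J_{\alpha}^{2}(z)\,dz=\Omega.
\]
Finally, $1/\kappa$ and $(\kappa^{2}-t)^{-1}=(\kappa-\sqrt{t})^{-1}(\kappa+\sqrt{t})^{-1}$ are completely monotonic for $\kappa>\kappa_{k}$.
\end{proof}

\begin{corollary}
Let $h_{m,k}$ be the $k$th smallest positive zero of the Hermite polynomial $H_{m}$. As $m\geq2k$ runs through the even integers, or through the odd integers, the sequences $\sqrt{2m+1}\,h_{m,k}$ and $h_{m,k}$ are completely monotonic.
\end{corollary}

\begin{proof}
We have $h_{m,k}^{2}=x_{n,k}$, with $\alpha=-\frac12$ if $m=2n$ and $\alpha=\frac12$ if $m=2n+1$. In both cases $\kappa=\frac14(2m+1)$, and $\sqrt{\kappa}\,h_{m,k}=\sqrt{Y(\kappa^{-2})}$. The function $\sqrt{Y}$ is positive on $(-\infty,\kappa_{k}^{-2})$ and maps the upper half-plane into itself. It therefore has a representation of the form (\ref{st}), and the result follows.
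\end{proof}

\medskip
On expanding the integrand of (\ref{st}) we see that the expansion of $\kappa x_{n,k}$ in powers of $\kappa^{-2}$, whose first two terms are Tricomi's approximation (see [6], [7]), has nonnegative coefficients and converges for every $n\geq k$. We also have the bounds
\begin{equation}
\frac{\Omega}{\kappa^{2}}\leq\kappa x_{n,k}-\tfrac14j_{\alpha,k}^{2}\leq\frac{\Omega}{(n-k+1)(n+k+\alpha)}. \label{bounds}
\end{equation}
The three members of (\ref{bounds}) are shown in Table 1 for $\alpha=0$ and $k=1$, where $\Omega=0.113952\cdots$.

\begin{center}
\begin{tabular}{cccc}
$n$ & lower bound & $\kappa x_{n,1}-\frac14j_{0,1}^{2}$ & upper bound\\
$1$ & $0.050646$ & $0.054204$ & $0.056976$\\
$2$ & $0.018232$ & $0.018670$ & $0.018992$\\
$3$ & $0.009302$ & $0.009414$ & $0.009496$\\
$5$ & $0.003767$ & $0.003785$ & $0.003798$\\
$10$ & $0.001034$ & $0.001035$ & $0.001036$
\end{tabular}

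\medskip
\textit{Table 1.}
\end{center}

\end{document}
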